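# A short elementary proof of Ziglin's theorem on the symmetric heavy top

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric heavy top has an additional meromorphic integral, real or complex, on the zero level of the area integral only in the cases of Euler, Lagrange, Kovalevskaya and Goryachev–Chaplygin. On the whole phase space it has one only in the first three cases. We give a short self-contained proof, which uses two monodromy matrices and three equations of a Fourier recurrence. It needs no differential Galois theory, no special functions and no triangle inequality for the moments of inertia.

## 1. The theorem

The Euler–Poisson equations are
$$
\dot M=M\times JM+N\times L,\qquad \dot N=N\times JM. \tag{1}
$$
Here $L\in\mathbb R^3$ is constant and $J^{-1}$ is the inertia tensor. The body is symmetric: its principal moments are $A,A,C>0$, and $\mathbf k$ is a unit vector along the axis with moment $C$. The known integrals are
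$$
H=\tfrac12\langle M,JM\rangle+\langle N,L\rangle,\qquad H_1=\langle M,N\rangle,\qquad H_2=\langle N,N\rangle .
$$
Let $X$ be either $\mathbb C^6$ or $X_0=\{H_1=0,\ H_2=1\}\subset\mathbb C^6$.

By an *additional integral* on $X$ we mean a meromorphic first integral $F$ such that:

- $F$ is defined on a connected open set $U\subset X$ containing the real points of $X_0\cap\{H=|L|\}$;
- $F$ is functionally independent of $H$ if $X=X_0$, and of $H,H_1,H_2$ if $X=\mathbb C^6$.

This includes complex meromorphic integrals on all of $X$. It also includes real meromorphic integrals on $X\cap\mathbb R^6$, since these extend to a complex neighbourhood of their domain.

**Theorem.** *Let $A,C>0$ and $L\in\mathbb R^3$ be arbitrary.*

**(a)** *An additional integral on $X_0$ exists only in the following cases:*

- *Euler: $L=0$;*
- *Lagrange: $L\parallel\mathbf k$, or $A=C$;*
- *Kovalevskaya: $L\perp\mathbf k$ and $A=2C$;*
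- *Goryachev–Chaplygin: $L\perp\mathbf k$ and $A=4C$.*

**(b)** *An additional integral on $\mathbb C^6$ exists only in the first three cases.*

The existence of the integrals in these cases is classical.

### Previous proofs

For physical bodies the theorem is due to Ziglin. He treated complex meromorphic integrals in [5] and real meromorphic integrals in [6], and gave a detailed account of the real-analytic case in [7]. He settled the asymmetric body, which is not considered here, in [4].

Maciejewski and Przybylska [1] gave a second proof of (a), designed to simplify Ziglin's. It uses the Morales–Ramis theorem, the Kovacic algorithm, Kimura's table, the classification of solvable Lamé equations and a finiteness result of Dwork. For the real case it adds a lemma on Galois groups depending on a parameter and a study of degenerating elliptic functions. Part (b) is not proved there. The recent overview in [3] cites [5], [6] and [1] as the proofs for the symmetric body.

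### What is new

The contribution is the proof. Instead of determining a monodromy group or a Galois group, we follow one trace as the energy varies.

1. Near the separatrix, an integral forces either a local exponent to be an integer or this trace to be constant (Lemma 2).
2. Constancy is then tested at infinite energy, where the calculation takes a few lines (Lemma 3).

These two lemmas replace all the tools listed above, and they treat real and complex integrals together. We use only textbook facts about analytic functions and differential equations.

The proof does not use the physical restriction $C\le 2A$. Section 6 of [1] describes this restriction as crucial both there and in Ziglin's proof, and asks whether further integrable cases appear without it. For symmetric bodies the answer is no.

Several ideas are Ziglin's: the use of pendulum motions, the leading-term argument reproved in Lemma 1, the use of loops near a separatrix, and the strategy of constraining the monodromy over a real period. My account of his proof follows [1], and I know [7] only from its abstract. The frame in Section 2 is the one used in [1]. Three-term Fourier recurrences are a classical tool for Hill's and Ince's equations [2].

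## 2. The variational equation

From now on we exclude the Euler and Lagrange cases and assume that an additional integral $F$ exists on $X$.

Take a right-handed orthonormal frame in which $e_1$ points along $L$ and $e_2$ is a principal axis. After rescaling $M$ and $t$,
$$
L=e_1,\qquad J=\mathrm{Id}+\begin{pmatrix}a&0&b\\0&0&0\\b&0&c\end{pmatrix}.
$$
We use two such frames, and attach a number $\kappa$ to each.

**Frame I:** $e_2\perp\mathbf k$, which is always possible. With $\mathbf k=(k_1,0,k_3)$,
$$
(a,b,c)=(A/C-1)\,(k_1^2,\ k_1k_3,\ k_3^2),\qquad \kappa=0 .
$$

**Frame II:** $e_2=\mathbf k$, which is possible when $L\perp\mathbf k$. Then
$$
(a,b,c)=(-\kappa,\,0,\,-\kappa),\qquad \kappa=1-C/A .
$$

In both frames $ac-b^2=\kappa^2$. Also $c\ne0$, because the Lagrange case is excluded.

System (1) has the pendulum solutions
$$
M=(0,\omega,0),\qquad N=(\cos\theta,0,\sin\theta),\qquad \dot\theta=\omega,\qquad \dot\omega=\sin\theta .
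$$
Put $z=N_1+iN_3$, which equals $e^{i\theta}$ on these solutions. The complex phase curve of energy $h$ is
$$
\Gamma_h:\quad \omega^2=2(h-\cos\theta)=2h-z-z^{-1}.
$$
For $h>1$ it is a double cover of $\mathbb C\setminus\{0\}$, branched at $z_\pm=h\pm\sqrt{h^2-1}$. We have $0<z_-<1<z_+$, and $z_\pm\to1$ as $h\to1$.

Two of the equations (1) read
$$
\dot M_1=M_2(bM_1+cM_3),\qquad \dot M_3=-M_2(aM_1+bM_3)-N_2 .
$$
Linearise them along $\Gamma_h$, with $u=\delta M_1$ and $v=\delta M_3$. Eliminate $\delta N_2$ by means of the constant
$$
\chi=\delta H_1=u\cos\theta+v\sin\theta+\omega\,\delta N_2 .
$$
With $'=d/d\theta$, the result is
$$
u'=bu+cv,\qquad v'=-au-bv+\frac{u\cos\theta+v\sin\theta-\chi}{\omega^2}. \tag{2}
$$
The coefficients are rational in $z$. Since $c\neq0$, system (2) is equivalent to
$$
\omega^2(u''+\kappa^2u)-u'\sin\theta+(b\sin\theta-c\cos\theta)\,u=-c\chi . \tag{3}
$$
For $u=z^s$, twice the left side of (3) equals
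$$
P(s)\,z^{s+1}-4h(s^2-\kappa^2)\,z^s+Q(s)\,z^{s-1}, \tag{4}
$$
where
$$
P(s)=2(s^2-\kappa^2)-s-\gamma,\qquad Q(s)=2(s^2-\kappa^2)+s-\bar\gamma,\qquad \gamma=c+ib .
$$

## 3. From an integral to a rational invariant

Continuing solutions of (2) along a loop in the $z$-plane based at $z=1$ gives an affine map of the $(u,v)$-plane, the *monodromy* of the loop. Its linear part is the monodromy for $\chi=0$.

**Lemma 1** (after Ziglin). *There is $\eta>0$ with the following property. For each $h\in(1,1+\eta)$ there are a value of $\chi$ and a nonconstant rational function $\rho(u,v)$ that is invariant under the monodromy of (2) along all loops in*
$$
D=\{1-\eta<|z|<1+\eta\}\setminus\{z_-,z_+\}.
$$
*If $X=\mathbb C^6$, one can take $\chi\ne0$.*

*Proof.* Let $\sigma$ change the signs of $M_2$ and $N_2$. It reverses time in (1), preserves $H,H_1,H_2$, and exchanges the two sheets of $\Gamma_h$. The real separatrix $K=\Gamma_1\cap\mathbb R^6$ is a compact, connected, $\sigma$-invariant subset of $U$. Shrink $U$ to a connected $\sigma$-invariant neighbourhood of $K$.

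The function $F$ is algebraic over the two integrals $F+F\circ\sigma$ and $F\cdot(F\circ\sigma)$. So one of them is independent of the known integrals, and we may assume $F\circ\sigma=F$.

If $h$ and $|z|$ are close to $1$, both points of $\Gamma_h$ over $z$ are close to $K$. So for small $\eta$, the part of $\Gamma_h$ over $D$ lies in $U$.

Put $x=(M_1,M_3)$. Put $y=H-h$ if $X=X_0$, and $y=(H-h,\,H_1,\,H_2-1)$ if $X=\mathbb C^6$. Then $(z,x,y)$ are local coordinates on $X$ at the points of $\Gamma_h$ over $D$. Indeed, $dz$ and $dH_2$ determine $dN_1$ and $dN_3$. Since $\omega\neq0$, the forms $dx,dH,dH_1$ then determine the remaining differentials.

At these points $\dot z=i\omega z\ne0$, so nearby orbits satisfy equations of the form
$$
dx/dz=\Phi(z,x,y),\qquad dy/dz=0 .
$$
Their linearisation at $x=0$, $y=0$ is (2), with $\chi=0$ if $X=X_0$. Since $\sigma$ preserves $z,x,y$, both $\Phi$ and $F$ have the same expression on the two sheets.

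Following orbits along a loop in $D$ therefore gives a biholomorphic germ $\phi$ in the variables $(x,y)$. It fixes the origin, preserves $y$, and preserves the meromorphic germ $f=F|_{z=1}$. This germ is well defined because $F$ is constant along orbits, which are transverse to $\{z=1\}$. By independence, $\partial f/\partial x_j\not\equiv0$ for some $j$.

Write $f$ as a quotient of power series. Let $f^\circ$ be the quotient of their lowest homogeneous parts, and let $\operatorname{ord}f\in\mathbb Z$ be its degree. If $f^\circ$ depends only on $y$, replace $f$ by $f-f^\circ$. This raises the order, keeps $f$ invariant under every $\phi$, and does not change $\partial f/\partial x_j$. Since
$$
\operatorname{ord}f\le1+\operatorname{ord}(\partial f/\partial x_j),
$$
after finitely many such steps $f^\circ$ depends on $x$.

Taking lowest terms in $f\circ\phi=f$ gives $f^\circ\circ d\phi(0)=f^\circ$. Now fix a generic value of $y$ and put $\rho=f^\circ(\,\cdot\,,y)$. If $X=\mathbb C^6$, then $\chi$ is the second component of this value, so we may take it nonzero. ∎

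This is the only place where $F$ is used. Thus $F$ need only be defined near the real separatrices of the one or two pendulum families.

## 4. A dichotomy

**Lemma 2.** *If $Q$ has no integer root, then for every $h>1$ equation (3) with $\chi=0$ has a nonzero solution on the real line satisfying*
$$
u(\theta+2\pi)=e^{2\pi i\kappa}u(\theta). \tag{5}
$$

*Proof.* First let $h$ be slightly larger than $1$. For $\chi=0$, let $T$ be the monodromy along the unit circle, and $R$ the monodromy along the circle through $1$ with centre $z_-$. Both circles are oriented counterclockwise and lie in $D$. Then $T=GR$, where $G$ is the monodromy of a simple loop around $0$. We need three facts.

- $\det T=1$. Indeed $\sin\theta=\omega\omega'$, so the Wronskian of (3) is proportional to $\omega$, which is periodic on the real line.
- $R$ has eigenvalues $1$ and $-1$, because the exponents of (3) at a simple zero of $\omega^2$ are $0$ and $3/2$.
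- By (4), $z=0$ is a regular singular point whose exponents are the roots $s_1,s_2$ of $Q$. So the eigenvalues $\lambda_j=e^{2\pi is_j}$ of $G$ do not depend on $h$.

Since $s_1+s_2=-1/2$, we have $\lambda_1\lambda_2=-1$. By hypothesis neither $\lambda_j$ equals $1$. Hence $\operatorname{tr}G\ne0$.

The zeros and poles of $\rho$ form a nonempty algebraic curve in $\mathbb C^2$, invariant under the affine monodromy. Its asymptotic directions form a nonempty finite set $S$ of lines through the origin. This set is permuted by $T$ and $R$, hence also by $G$.

Suppose $|S|\ge3$. A power of $T$ fixes three lines, so it is scalar. Thus the eigenvalues of $T$ are roots of unity.

Suppose $|S|\le2$. A matrix exchanging two lines has trace zero, so $G$ fixes each line of $S$. If $R$ does too, then $T$ has an eigenvalue $\pm\lambda_j$. Otherwise $T$ exchanges two lines, and $\operatorname{tr}T=0$.

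In all cases $\operatorname{tr}T$ belongs to the countable set
$$
\{2\cos\pi r: r\in\mathbb Q\}\ \cup\ \{\pm(\lambda_j+\lambda_j^{-1}): j=1,2\},
$$
which does not depend on $h$. Being continuous, $\operatorname{tr}T$ is therefore constant for $h$ slightly larger than $1$.

Now divide (3) by $\omega^2$. For real $\theta$ the equation depends analytically on $1/h\in(-1,1)$, and at $1/h=0$ it becomes $u''+\kappa^2u=0$. So $\operatorname{tr}T$ is analytic on this interval, and $\operatorname{tr}T=2\cos2\pi\kappa$ for all $h>1$. As $\det T=1$, the number $e^{2\pi i\kappa}$ is an eigenvalue of $T$. ∎

## 5. Infinite energy

**Lemma 3.** *Suppose that for all large $h$, equation (3) with $\chi=0$ has a nonzero solution satisfying (5).*

1. *In Frame I, $b=0$ and $c=3$.*
2. *In Frame II, if $2\kappa\notin\mathbb Z$, then $\kappa=3/4$.*

*Proof.* Write $u=\sum_{n\in\mathbb Z}u_nz^{\kappa+n}$ and $\varepsilon=1/(4h)$. By (4),
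$$
n(n+2\kappa)\,u_n=\varepsilon\big[P(\kappa+n-1)\,u_{n-1}+Q(\kappa+n+1)\,u_{n+1}\big]. \tag{6}
$$
In both cases $n(n+2\kappa)\ne0$ for $n\ne0$, and $P,Q$ are quadratic. So the finite numbers $m_j=\sup_{|n|\ge j}|u_n|$ satisfy $m_j\le\beta\varepsilon\,m_{j-1}$ for $j\geq1$, with $\beta$ independent of $j$ and $\varepsilon$. For small $\varepsilon$ this gives $|u_0|=m_0>0$. After normalising,
$$
u_0=1,\qquad u_n=O(\varepsilon^{|n|}).
$$

*Frame I.* Here $\kappa=0$, so we may take $u$ real, and $u_{-n}=\bar u_n$. Equations (6) for $n=0,1,2$ are
$$
\operatorname{Re}\big[(3-\bar\gamma)u_1\big]=0,\qquad
u_1=\varepsilon\big[-\gamma+(10-\bar\gamma)u_2\big],\qquad
4u_2=\varepsilon(1-\gamma)u_1+O(\varepsilon^4).
$$
The last two give
$$
(3-\bar\gamma)u_1=\varepsilon p+\tfrac14\varepsilon^3pq+O(\varepsilon^5),\qquad p=\gamma(\bar\gamma-3),\quad q=(1-\gamma)(10-\bar\gamma).
$$
The first then gives $\operatorname{Re}p=\operatorname{Re}(pq)=0$. Since $\operatorname{Im}p=-3b$ and $\operatorname{Im}q=-9b$,
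$$
0=\operatorname{Re}(pq)=-27b^2 .
$$
So $b=0$ and $p=c(c-3)=0$. As $c\neq0$, we get $c=3$.

*Frame II.* Here $\gamma=-\kappa$, so
$$
P(s)=(s-\kappa)(2s+2\kappa-1),\qquad Q(s)=(s+\kappa)(2s-2\kappa+1). \tag{7}
$$
Equations (6) for $n=1,-1,0$ give in turn
$$
u_1=O(\varepsilon^3),\qquad (1-2\kappa)u_{-1}=2\kappa\varepsilon+O(\varepsilon^3),\qquad (3-4\kappa)u_{-1}=O(\varepsilon^3).
$$
Since $\kappa\ne0$, it follows that $\kappa=3/4$. ∎

## 6. Proof of the theorem

### Part (a)

The following argument applies to both choices of $X$.

Use Frame I. If $Q$ has an integer root $n$, then $c-ib=2n^2+n\ge0$. Otherwise Lemmas 2 and 3 give $b=0$ and $c=3$. Since $c\ne0$, in either case $b=0$ and $c$ is a positive integer. The formulas for Frame I then give $k_1=0$ and $c=A/C-1$. Thus
$$
L\perp\mathbf k,\qquad A/C\in\{2,3,4,\dots\}.
$$

If $A/C=2$, this is the Kovalevskaya case.

If $A/C\ge3$, use Frame II, where $\kappa=1-C/A$ lies in $[2/3,1)$. Then $2\kappa\notin\mathbb Z$, and by (7) the roots $-\kappa$ and $\kappa-1/2$ of $Q$ are not integers. Lemmas 2 and 3 give $\kappa=3/4$, that is, $A=4C$. This is the Goryachev–Chaplygin case. ∎

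### Part (b)

It remains to exclude the Goryachev–Chaplygin case when $X=\mathbb C^6$. Use Frame I, where now $b=\kappa=0$ and $c=3$. For $h$ slightly larger than $1$, Lemma 1 gives a nonconstant invariant $\rho$ with $\chi\ne0$.

The substitution $u=\omega^3w$ turns (3) into $(\omega^5w')'=-3\chi$, that is,
$$
w'=r\,\omega^{-5},\qquad r'=-3\chi .
$$
At the base point, $(w,r)$ are linear coordinates on the $(u,v)$-plane. We use two loops in $D$, along each of which $\omega$ returns to its initial value.

The first loop is the unit circle. Its monodromy sends $r$ to $r-6\pi\chi$.

The second is a fixed small circle around $0$ in the $\theta$-plane, joined to $0$ along the real axis. For $h$ near $1$ it encloses two simple zeros of $\omega^2$. Its monodromy is
$$
(w,r)\mapsto(w+\Pi r+\text{const},\ r),\qquad \Pi=\oint\omega^{-5}\,d\theta .
$$
As $h\to1$, $\omega$ tends to $\xi=2\sin(\theta/2)$ uniformly on this circle. Hence
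$$
\Pi\ \longrightarrow\ \oint\xi^{-5}\,(1-\xi^2/4)^{-1/2}\,d\xi=2\pi i\cdot\frac{3}{128}\ne0 .
$$

Fix $h$ near $1$ with $\Pi\ne0$. A periodic rational function of one variable is constant. By the second loop, $\rho$ is periodic in $w$ for generic $r$, so it depends on $r$ alone. By the first loop it is then periodic in $r$, so it is constant. This contradicts Lemma 1. ∎
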